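\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Prescribing the spectrum and the modes of an electromagnetic cavity by means of the permittivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

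\begin{abstract}
We determine which eigenvalues and eigenvectors can be produced in a given cavity by varying the permittivity alone. In every Lipschitz cavity, the inverse Maxwell operators of isotropic two-phase media are norm dense in the cone of all non-negative compact operators. Finitely many eigenvalues can be prescribed exactly, with any multiplicities, together with their magnetic eigenvectors up to an arbitrarily small error. Prescribed eigenvalues can also be created in any given medium by a small dielectric inclusion. If the permittivity is allowed to vanish, every sequence tending to infinity is the whole spectrum of a scalar permittivity which lies in $L^p$ for all $p<3/2$, and the exponent $3/2$ is sharp. As an application, we show that fixing the integral of the permittivity puts no restriction on any finite part of the spectrum.
\end{abstract}

\section{Introduction}

This paper concerns the range of the map which takes the permittivity of an electromagnetic cavity to its eigenvalues and eigenvectors. The cavity is a bounded Lipschitz domain $\Omega\subset\R^3$ with perfectly conducting walls, and the permeability equals one. The permittivity $\eps$ is a function with values in the symmetric positive definite matrices, and the medium is isotropic when $\eps$ is scalar. An oscillation of angular frequency $\omega$ satisfies $\curl E={\rm i}\omega H$ and $\curl H=-{\rm i}\omega\eps E$. With $\lambda=\omega^2$ this gives
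\begin{equation}\label{prob}
\begin{cases}
\curl\curl E=\lambda\,\eps E &\text{in }\Omega,\\
\dv\eps E=0&\text{in }\Omega,\\
\nu\times E=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. The multiplicity of $\lambda=0$ is fixed by the topology of $\Omega$. We therefore number only the positive eigenvalues, with multiplicity:
\[
0<\lambda_1[\eps]\le\lambda_2[\eps]\le\cdots .
\]

The local behavior of $\eps\mapsto\lambda_k[\eps]$ was studied by Luzzini and Zaccaron \cite{LZ}. They proved Lipschitz continuity, analyticity of the symmetric functions and generic simplicity, as a preparation for optimizing the eigenvalues. Lamberti, Luzzini and Zaccaron \cite{LLZ} then posed the problem of minimizing or maximizing $\lambda_k[\eps]$ when the integral of the Frobenius norm of $\eps$ is fixed. They showed that the symmetric functions have no local extrema under this constraint, and that optimizers exist in weakly* compact subsets of $W^{1,\infty}$. For the use of homogenization in the optimization of Maxwell eigenvalues see Eller and Karabash \cite{EK}. Behind all such problems lies a global question: \emph{which frequencies and which fields can be obtained at all?} For a membrane of variable density there are strong restrictions, since the first eigenvalue is simple and its eigenfunction has a sign. We show that for Maxwell's equations there are none.

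Our first result concerns finitely many modes. Take any numbers $0<\mu_1\le\dots\le\mu_N$ and any orthonormal magnetic fields $B_1,\dots,B_N$. Then there is a scalar permittivity whose first $N$ eigenvalues are exactly the $\mu_k$, whose magnetic eigenvectors are as close to the $B_k$ as we wish, and whose next eigenvalue is as large as we wish (see Theorem \ref{thm:main}). The permittivity can be chosen smooth, or with only two values. It follows that the norm closure of the set of inverse Maxwell operators is the whole cone of non-negative compact operators (see Corollary \ref{cor:closure}).

Next we start from a given medium, for example the vacuum, and allow only an increase of the permittivity in a small ball. Any finite list of new eigenvalues can be inserted into the spectrum in this way, with prescribed rescaled modes and with an arbitrarily small effect on the old eigenvalues (see Theorem \ref{thm:small}). This settles the problem of \cite{LLZ} when no further constraint is imposed: on each of its constraint sets, $(\lambda_1,\dots,\lambda_N)$ takes every positive non-decreasing value (see Corollary \ref{cor:opt}).

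Finally, we prescribe the whole spectrum. Every finite or divergent sequence of positive numbers is the complete spectrum of a scalar permittivity $\eps\ge0$ which belongs to $L^p(\Omega)$ for all $p<3/2$. If $\sum\mu_k^{-3/2}<\infty$, a single homogeneous material suffices (see Theorem \ref{thm:whole}). For instance, there is a homogeneous body of positive volume with exactly one eigenvalue. The exponent is sharp, because $\eps\in L^{3/2}(\Omega)$ forces $\lambda_k[\eps]\ge ck^{2/3}$ (see Proposition \ref{prop:clr}).

These results need unbounded contrast. Indeed, if $a\le\eps\le b$, then
\begin{equation}\label{contrast}
b^{-1}\lambda_k[1]\le\lambda_k[\eps]\le a^{-1}\lambda_k[1]\qquad\text{for all }k.
\end{equation}
In particular, an arbitrary infinite sequence can only be reached by degenerate permittivities. Those of Theorem \ref{thm:whole} vanish on part of the cavity, as the conductivity does in the eddy current model.

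The prescription of finitely many eigenvalues goes back to Colin de Verdi\`ere \cite{CdV}, who treated the Laplacian with a variable metric. Guerini \cite{Gu} and Jammes \cite{Ja} obtained results of this type for differential forms by varying the metric or the domain. Here the geometry is fixed, only one scalar coefficient varies, and the eigenvectors are prescribed as well. For whole spectra the model is Krein's theory of strings \cite{DM}, which also admits degenerate mass distributions. The closest precedents of Corollary \ref{cor:closure} are the theorems of Camar-Eddine and Seppecher \cite{CS1,CS2} on the Mosco closure of diffusion and elasticity functionals. In electromagnetism, Milton and Seppecher \cite{MS} studied idealized circuits with dielectric and magnetic components, and resonant microstructures are known to produce artificial magnetism \cite{BBF,KS}. We know of no earlier prescription or closure theorem for problem \eqref{prob}.

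The basic observation is that a thin closed tube of high permittivity, in a medium of very low permittivity, acts as an operator of rank one. If the tube is wound into a suitable coil, the range of this operator is close to any given magnetic field. Winding the tube inside itself infinitely many times makes the rank exactly one. We borrow from \cite{CS2} the strategy of adding rank-one elements, and from \cite{CdV} the topological argument which turns approximate eigenvalues into exact ones. The approximation of a surface current by one wire also appears in Enciso and Peralta-Salas \cite{EP}. Our nested tubes are a version of the Vietoris--van Dantzig solenoid, in the spirit of Anosov and Katok \cite{AK}.

Section \ref{sec:pre} introduces the inverse Maxwell operator and its basic properties. The coils are built in Section \ref{sec:coil} and used in Section \ref{sec:main} to prescribe eigenvalues and eigenvectors. Section \ref{sec:small} treats small inclusions and the optimization problem, and Section \ref{sec:whole} treats the whole spectrum.

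\section{Some preliminaries}\label{sec:pre}

All fields are real, and fields on $\Omega$ are extended by zero when they are regarded as elements of $L^2(\R^3)^3$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of this space, and $u\otimes u$ for the operator $\langle u,\cdot\rangle u$. For operators, $\|\cdot\|$ is the operator norm. We denote by $\EE$ the set of measurable symmetric matrix functions on $\Omega$ with $aI\le\eps\le bI$ for some $a,b>0$. A scalar $\eps$ is identified with $\eps I$.

We work with the magnetic field, whose space does not depend on $\eps$. Let
\[
\HH=\HH(\Omega):=\text{the closure of }\curl C_c^\infty(\Omega)^3\text{ in }L^2(\Omega)^3,
\]
and let $P$ be the orthogonal projection onto $\HH$. The orthogonal complement of $\HH$ in $L^2(\Omega)^3$ consists of the fields which are curl-free in $\Omega$. If $\Omega$ is simply connected, $\HH$ is the space of divergence-free fields tangent to $\partial\Omega$.

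On a bounded Lipschitz domain, $\curl:H^1_0(\Omega)^3\to L^2(\Omega)^3$ has closed range \cite{CM}. Hence there is a bounded linear map $\A:\HH\to H^1_0(\Omega)^3$ with $\curl\A B=B$. By density,
\begin{equation}\label{parts}
\langle B,H\rangle=\int_\Omega\A B\cdot\curl H\,dx\qquad\text{if }B,H\in\HH\text{ and }\curl H\in L^{6/5}(\Omega)^3 .
\end{equation}
Here and below, the curl of an element of $\HH$ is taken in $\Omega$.

Let $\eps\in\EE$, or let $\eps\ge0$ be a scalar function in $L^1(\Omega)$. With the conventions $0/0=0$ and $t/0=\infty$ for $t>0$, we set
\[
Q_\eps(J):=\int_\Omega\eps^{-1}J\cdot J\,dx,\qquad
V_\eps:=\{H\in\HH:\curl H\in L^1(\Omega)^3,\ Q_\eps(\curl H)<\infty\}.
\]

\begin{definition}\label{def:eig}
A number $\lambda$ is a \emph{Maxwell eigenvalue} of $\eps$, with \emph{magnetic eigenvector} $H\in V_\eps\setminus\{0\}$, if
\[
\int_\Omega\eps^{-1}\curl H\cdot\curl H'\,dx=\lambda\langle H,H'\rangle\qquad\forall H'\in V_\eps .
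\]
\end{definition}

For $\eps\in\EE$ these are the positive eigenvalues of \eqref{prob}. Indeed, if $E$ solves \eqref{prob} with $\lambda>0$, then $H=\curl E$ is a magnetic eigenvector. Conversely, given $H$, the field $E=\lambda^{-1}\eps^{-1}\curl H$ satisfies $\int_\Omega E\cdot\curl H'\,dx=\langle H,H'\rangle$ for all $H'\in H(\curl,\Omega)$, since neither side changes when a curl-free field is added to $H'$. Thus $E\in H_0(\curl,\Omega)$ and $\curl E=H$.

Suppose now that $\eps$ is bounded. The map $\A$ is compact with values in $L^2(\Omega)^3$. By \eqref{parts}, $V_\eps$ is therefore a Hilbert space with norm $Q_\eps(\curl H)^{1/2}$, and its embedding $\iota$ into $\HH$ is compact. We call $R_\eps:=\iota\iota^*$ the \emph{inverse Maxwell operator}. It is compact and non-negative on $\HH$. Its positive eigenvalues are the numbers $1/\lambda_k[\eps]$, with the same eigenvectors, and
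\begin{equation}\label{sup}
\langle R_\eps B,B\rangle=\max_{H\in V_\eps}\big(2\langle B,H\rangle-Q_\eps(\curl H)\big).
\end{equation}

The same definitions make sense in $\R^3$ for a bounded scalar $\eps\ge0$ with compact support. We then write $\HH^0$, $P_0$ and $R^0_\eps$. For a compactly supported divergence-free field $J\in H^{-1}(\R^3)^3$, the only element of $\HH^0$ with curl equal to $J$ is $b_0[J]:=\curl(-\Delta)^{-1}J$, and
\[
\|b_0[J]\|=\sup\Big\{\int J\cdot A\,dx: A\in C_c^\infty(\R^3)^3,\ \|DA\|_{L^2}\le1\Big\}.
\]
If $J$ is supported in $\Omega$, the corresponding element of $\HH$ is $b[J]:=Pb_0[J]$. Consequently
\begin{equation}\label{restrict}
R_\eps=PR^0_\eps|_{\HH}\qquad\text{if $\eps$ has compact support in }\Omega .
\end{equation}

\begin{lemma}\label{lem:basic}
The following statements hold for bounded permittivities. They also hold for $R^0$, if all supports lie in a fixed ball.
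\begin{itemize}
\item[i)] $R_{t\eps}=tR_\eps$ for $t>0$, and $R_\eps\le R_{\eps'}$ if $\eps\le\eps'$.
\item[ii)] $R_{\eps+\eps'}\ge R_\eps+R_{\eps'}$. Equality holds if $\eps$ and $\eps'$ have disjoint compact supports in $\Omega$.
\item[iii)] Let $\eps_n$ be uniformly bounded and converge to $\eps$ almost everywhere. If $\eps_n\ge\eps$ for all $n$, or $\eps_n\ge aI$ for a fixed $a>0$, then $\|R_{\eps_n}-R_\eps\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $J\in L^2(\Omega)^3$ we have
\begin{equation}\label{dual}
Q_\eps(J)=\sup_{E\in L^2(\Omega)^3}\int_\Omega(2J\cdot E-\eps E\cdot E)\,dx .
\end{equation}
In particular $Q_{\eps+\eps'}(J+J')\le Q_\eps(J)+Q_{\eps'}(J')$. Statement i) and the inequality in ii) now follow from \eqref{sup}. If the supports are disjoint and compact, a divergence-free field supported in their union splits into two divergence-free fields. Thus $V_{\eps+\eps'}$ is the orthogonal sum of $V_\eps$ and $V_{\eps'}$, which gives equality.

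To prove iii), fix $B$. Under either assumption, $\limsup Q_{\eps_n}(\curl H)\le Q_\eps(\curl H)$ for $H\in V_\eps$. Hence $\liminf\langle R_{\eps_n}B,B\rangle\ge\langle R_\eps B,B\rangle$. The maximizers $H_n$ in \eqref{sup} are bounded in $L^2$ together with their curls. Along a subsequence they converge weakly to some $H$, and $Q_\eps(\curl H)\le\liminf Q_{\eps_n}(\curl H_n)$ by \eqref{dual}. This proves the opposite inequality for the upper limit, so $R_{\eps_n}\to R_\eps$ weakly. By i), all these operators lie between $0$ and one compact operator. Therefore they converge in norm.
\end{proof}

\section{Coils and operators of finite rank}\label{sec:coil}

Let $\gamma$ be a smooth closed curve of length $L$, with arclength $s$ and unit tangent $t(s)$. Suppose that its closed normal discs of radius $a$ are pairwise disjoint. We call their union $T$ the \emph{tube} of radius $a$ about $\gamma$. We extend $s$ and $t$ to $T$ as functions which are constant on each disc.

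\begin{lemma}\label{lem:tube}
Suppose that $\gamma$ has curvature at most $\kappa$, that $a\kappa\le1/2$, and that $T$ lies in a ball of radius $r_0$. Then $t\one_T$ is divergence-free in $\R^3$, and
\[
\Big\|R^0_{\one_T}-\frac{1}{\pi a^2L}\,b_0[t\one_T]\otimes b_0[t\one_T]\Big\|\le Ca^2,
\]
where $C$ depends only on $\kappa$ and $r_0$.
\end{lemma}

\begin{proof}
Locally we write $x=\gamma(s)+y_1e_1(s)+y_2e_2(s)$, with a normal frame such that $e_i'=-k_it$ and $|k|\le\kappa$. Then
\[
\partial_sx=(1-k\cdot y)t,\qquad dx=(1-k\cdot y)\,ds\,dy,\qquad\nabla s=(1-k\cdot y)^{-1}t .
\]
It follows that $t\one_T$ is divergence-free and that $\|t\one_T\|^2=|T|=\pi a^2L$. We have $R^0_{\one_T}=b_0b_0^*$, where $b_0$ acts on the divergence-free $L^2$ fields supported in $T$. So it suffices to prove that $\|b_0[J]\|\le Ca\|J\|$ for every such field $J$ orthogonal to $t\one_T$.

Let $A\in C_c^\infty(\R^3)^3$. Let $\bar A(s)$ be its mean over the disc at $s$, and let $m$ be the mean of $\bar A\cdot t$ over $\gamma$. The Poincar\'e inequality on the discs, differentiation of the mean, and the Sobolev inequality give
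\[
a^{-1}\|A-\bar A\|_{L^2(T)}+\|\bar A'\|_{L^2(T)}+|m|\,|T|^{1/2}\le C\|DA\|_{L^2}.
\]
The function
\[
\varphi(x)=\bar A(s)\cdot(x-\gamma(s))+\int_0^s(\bar A\cdot t-m)\,ds'
\]
is smooth and single-valued on $T$, and
\[
A-\nabla\varphi-mt=(A-\bar A)-\big(\bar A'\cdot(x-\gamma)\big)\nabla s+m(\nabla s-t).
\]
The right-hand side has norm at most $Ca\|DA\|_{L^2}$ in $L^2(T)$. Since $J$ is orthogonal to $\nabla\varphi$ and to $t$, we get $|\int J\cdot A\,dx|\le Ca\|J\|\|DA\|_{L^2}$, as required.
\end{proof}

We now wind tubes so as to produce given magnetic fields. The thickness of the tubes is kept as a parameter, because we will need it to make the eigenvalues exact.

\begin{proposition}\label{prop:coil}
Let $U\subset\R^3$ be a bounded domain, $f_1,\dots,f_q\in L^2(U)^3$, $I\subset(0,\infty)$ a compact interval and $\sigma>0$. Then there are $\beta>0$ and sets $T(c)$, $c\in I^q$, contained in a fixed compact subset of $U$, such that
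\[
\Big\|R^0_{\beta\one_{T(c)}}-\sum_{j=1}^qc_j\,P_0f_j\otimes P_0f_j\Big\|\le\sigma\qquad\forall c\in I^q .
\]
Each $T(c)$ is a union of $q$ disjoint tubes. It increases with every $c_j$, and $c\mapsto\one_{T(c)}$ is continuous in $L^1$.
\end{proposition}

\begin{proof}
\emph{Step 1: cylinders.} We may change the $f_j$ slightly in $L^2$. So we may assume that each $f_j$ is a non-empty finite sum of terms $m\,e\,\one_Z$, where $Z\subset U$ is a closed right circular cylinder, $e$ is a unit vector along its axis and $m>0$. We may also assume that the lateral surfaces of all these cylinders, for all $j$, are pairwise disjoint. To see this, approximate $f_j$ by a field which is constant on finitely many disjoint cubes. Then use Vitali's theorem to fill each cube, up to a small measure, with disjoint cylinders parallel to the value of the field. These can be chosen to avoid the lateral surfaces used for $f_1,\dots,f_{j-1}$, which form a compact null set.

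\emph{Step 2: curves.} Let $n$ be large. On the lateral surface of a cylinder of height $h$, use the height $z\in[0,h]$ along $e$ and the angle $\theta$, oriented positively about $e$. Consider the helix
\[
z=h\,g(\theta)/g(\Theta),\qquad0\le\theta\le\Theta:=2\pi\lfloor nmh\rfloor .
\]
Here $g(0)=0$, and $g'$ vanishes within distance $1$ of the endpoints, equals $1$ at distance at least $2$ from them, and has a fixed smooth monotone profile in between. Consecutive turns are at distance at least a constant times $1/n$. The initial and final arcs lie on the two end circles and do not depend on $n$.

Join the helices of $f_j$ in cyclic order by smooth arcs independent of $n$. We let these arcs prolong the end arcs to the outer side of the end planes, and otherwise meet neither each other nor any lateral surface. This is possible because finitely many disjoint lateral surfaces do not disconnect $U$.

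We obtain closed curves $\gamma_{j,n}$ with uniformly bounded curvature, whose lengths satisfy $L_{j,n}/n\to\ell_j>0$. Two points of these curves are at distance at least a constant times $1/n$, unless they lie on a common arc of small fixed length. Hence there is $\alpha_0>0$ such that the tubes of radius $\alpha_0/n$ about $\gamma_{1,n},\dots,\gamma_{q,n}$ are well defined and disjoint for large $n$.

\emph{Step 3: currents.} Fix $j$ and $\alpha_1\in(0,\alpha_0)$. Let $T_n$ be the tube about $\gamma_{j,n}$ of radius $a=\alpha/n$, where $\alpha\in[\alpha_1,\alpha_0]$ may depend on $n$. Put
\[
J_n:=\frac{t\one_{T_n}}{n\pi a^2}.
\]
For smooth $A$, Riemann sums and Stokes' theorem on the cross-sections of the cylinders give
\[
\int J_n\cdot A\,dx=\frac1n\oint_{\gamma_{j,n}}A\cdot t\,ds+o(1)\longrightarrow\int f_j\cdot\curl A\,dx .
\]
Moreover $|J_n|\le Cn$, and $T_n$ lies within distance $C/n$ of a fixed finite union of compact smooth graphs. Hence $|T_n|\le C/n$. The one-dimensional trace inequality, applied transversally to the graphs, gives $\int_{T_n}|A|^2dx\le Cn^{-1}\|A\|_{L^2}\|A\|_{H^1}$. Therefore
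\[
\Big|\int J_n\cdot A\,dx\Big|\le C\|A\|_{L^2}^{1/2}\|A\|_{H^1}^{1/2}.
\]
By Rellich's theorem, $J_n\to\curl f_j$ strongly in $H^{-1}(\R^3)^3$. The supports are bounded, so $b_0[J_n]\to P_0f_j$ in $L^2$. Lemma \ref{lem:tube} now yields
\[
nR^0_{\one_{T_n}}=\frac{\pi\alpha^2n}{L_{j,n}}\,b_0[J_n]\otimes b_0[J_n]+O(1/n)
=\frac{\pi\alpha^2}{\ell_j}\,P_0f_j\otimes P_0f_j+o(1),
\]
uniformly for $\alpha\in[\alpha_1,\alpha_0]$.

\emph{Step 4: conclusion.} Choose $\Lambda$ so large that $(c_j\ell_j/(\pi\Lambda))^{1/2}\le\alpha_0$ for all $c\in I^q$ and all $j$. Let $T(c)$ be the union of the tubes about $\gamma_{j,n}$ with radii $n^{-1}(c_j\ell_j/(\pi\Lambda))^{1/2}$, and let $\beta=\Lambda n$. For large $n$ the claim follows from Step 3 and Lemma \ref{lem:basic} ii).
\end{proof}

\section{Eigenvalues and eigenvectors can be prescribed}\label{sec:main}

Let $0<\mu_1\le\dots\le\mu_N$, and let $B_1,\dots,B_N$ be orthonormal in $\HH$, with span $W$. We set
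\[
K:=\sum_{k=1}^N\mu_k^{-1}B_k\otimes B_k .
\]
Symmetric operators $X$ on $W$ are extended by zero to $W^\perp$, and $X_{kl}:=\langle XB_k,B_l\rangle$. With $\tau=1/(4N\mu_N)$ we have
\begin{equation}\label{decomp}
\begin{split}
K+X={}&\sum_k\big(\mu_k^{-1}+X_{kk}-2(N-1)\tau\big)B_k\otimes B_k\\
&+\sum_{k<l}\sum_\pm\big(\tau\pm\tfrac12X_{kl}\big)(B_k\pm B_l)\otimes(B_k\pm B_l).
\end{split}
\end{equation}
We abbreviate this as $K+X=K(c(X))$, where $K(c)=\sum_{j=1}^qc_jf_j\otimes f_j$ and the $f_j$ are the fields $B_k$ and $B_k\pm B_l$. For $\|X\|\le\rho$ with $\rho$ small, the coefficients $c_j(X)$ stay in a compact interval $I\subset(0,\infty)$.

The next lemma is a form of the stability argument in \cite{CdV}.

\begin{lemma}\label{lem:degree}
Let $R_*$ be a bounded self-adjoint operator on $\HH$ which equals $K$ on $W$. Suppose that its spectrum on $W^\perp$ has distance at least $d>0$ from $\{\mu_1^{-1},\dots,\mu_N^{-1}\}$. Let $R(X)$ be self-adjoint operators which depend continuously on $X$ in norm and satisfy
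\[
\|R(X)-R_*-X\|\le\sigma\qquad\text{for }\|X\|\le\rho .
\]
If $\sigma\le\sigma_0$, there are $X$ with $\|X\|\le C\sigma$ and orthonormal vectors $H_1,\dots,H_N$ such that
\[
R(X)H_k=\mu_k^{-1}H_k,\qquad\|H_k-B_k\|\le C\sigma .
\]
The constants $\sigma_0$ and $C$ depend only on $N$, $d$, $\rho$ and a bound for $\|R_*\|$.
\end{lemma}

\begin{proof}
We may assume that $\rho,\sigma\le d/8$. Let $\Pi$ be the projection onto $W$. Let $\Pi_X$ be the spectral projection of $R(X)$ for the $d/2$-neighborhood of $\{\mu_k^{-1}\}$. The corresponding projection of $R_*+X$ is $\Pi$. By the Riesz formula, $\Pi_X$ is continuous in $X$ and $\|\Pi_X-\Pi\|\le C\sigma$. Thus
\[
S_X:=\Pi_X(\Pi\Pi_X|_W)^{-1/2}
\]
is an isometry from $W$ onto the range of $\Pi_X$, and it differs from the identity by at most $C\sigma$. The continuous map
\[
F(X):=S_X^*R(X)S_X-K|_W
\]
satisfies $\|F(X)-X\|\le C\sigma$. For small $\sigma$, Brouwer's theorem gives a fixed point of $X\mapsto X-F(X)$ in the ball of radius $C\sigma$. At this point $F(X)=0$, and we take $H_k=S_XB_k$.
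\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Let $0<\mu_1\le\dots\le\mu_N$, let $B_1,\dots,B_N\in\HH$ be orthonormal, and let $\eta>0$. Then there is a scalar permittivity $\eps=\delta+\beta\one_T$, where $\delta,\beta>0$ and $T$ is a finite union of disjoint tubes in $\Omega$, such that
\[
\lambda_k[\eps]=\mu_k\quad(k=1,\dots,N),\qquad\lambda_{N+1}[\eps]>1/\eta,
\]
and there are corresponding orthonormal magnetic eigenvectors with $\|H_k-B_k\|\le\eta$. The same conclusions hold for some positive scalar $\eps\in C^\infty(\overline\Omega)$.
\end{theorem}

\begin{proof}
Let $\sigma>0$ be small. Apply Proposition \ref{prop:coil} with $U=\Omega$ and with the fields $f_j$ and the interval $I$ of \eqref{decomp}. By \eqref{restrict},
\[
\|R_{\beta\one_{T(c)}}-K(c)\|\le\sigma\qquad\forall c\in I^q .
\]
Choose a finite set $G\subset I^q$ such that every $c\in I^q$ admits $c'\in G$ with $c'\ge c$ componentwise and $\|K(c')-K(c)\|\le\sigma$. By Lemma \ref{lem:basic} iii), there is $\delta>0$ such that $R_{\delta+\beta\one_{T(c')}}\le K(c')+2\sigma$ for all $c'\in G$. Monotonicity then gives
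\[
K(c)-\sigma\le R_{\delta+\beta\one_{T(c)}}\le K(c)+3\sigma\qquad\forall c\in I^q .
\]
Since $\delta>0$, the operator in the middle is continuous in $c$, again by Lemma \ref{lem:basic} iii).

We apply Lemma \ref{lem:degree} with $R_*=K$, with $d=1/\mu_N$, and with $R(X)$ equal to this operator at $c=c(X)$. We obtain a permittivity $\eps$ which has the eigenpairs $(\mu_k,H_k)$ and satisfies $\|R_\eps-K\|\le C\sigma$. As $K$ has rank $N$, we have $1/\lambda_{N+1}[\eps]\le C\sigma$. For small $\sigma$, the $\mu_k$ are therefore the first $N$ eigenvalues, and all the assertions hold.

For the smooth version, replace $\one_{T(c)}$ by its mollification at scale $h$, after $\delta$ has been chosen. The resulting permittivities are bounded, uniformly positive, and continuous in $L^1$ as functions of $(c,h)\in I^q\times[0,1]$. By Lemma \ref{lem:basic} iii), the operators change by at most $\sigma$ for small $h$, uniformly in $c$. We conclude as before.
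\end{proof}

\begin{corollary}\label{cor:closure}
The norm closure of $\{R_\eps:\eps\in\EE\}$ is the set of all non-negative compact operators on $\HH$. The closure is the same if only scalar two-valued permittivities, or only smooth scalar permittivities, are used.
\end{corollary}

\begin{proof}
Every $R_\eps$ is compact and non-negative. Conversely, every such operator is a norm limit of operators of the form $K$, and these were approximated in the proof of Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:main} also applies to the evolution problem. The magnetic field with initial value $B$ and zero initial electric field is $\cos(tR_\eps^{-1/2})B$. Linear media with dispersion and losses are commonly described by coupling the field to hidden variables in a larger Hilbert space \cite{FS}. Every evolution of the following form, local or not, is a weak limit of those of lossless two-phase cavities.

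\begin{corollary}
Let $\mathcal K$ be a real Hilbert space which contains $\HH$ as a closed subspace, and let $\mathsf A\ge0$ be self-adjoint in $\mathcal K$. Then there are scalar two-valued $\eps_n\in\EE$ such that, locally uniformly in $t$,
\[
\langle\cos(tR_{\eps_n}^{-1/2})B,B'\rangle\longrightarrow\langle\cos(t\mathsf A^{1/2})B,B'\rangle_{\mathcal K}\qquad\forall B,B'\in\HH .
\]
\end{corollary}

\begin{proof}
Let $\HH_n$ be the span of the first $n$ vectors of an orthonormal basis of $\HH$. Let $\mathsf A_n=g_n(\mathsf A)$, where $g_n$ takes finitely many positive values and $g_n(\lambda)\to\lambda$ locally uniformly. Then $\HH_n$ lies in a finite-dimensional invariant subspace of $\mathsf A_n$. Embed this subspace isometrically into $\HH$, keeping $\HH_n$ fixed, and apply Theorem \ref{thm:main} to the transported eigenpairs of $\mathsf A_n$. For small $\eta$, the left-hand side above differs from $\langle\cos(t\mathsf A_n^{1/2})B,B'\rangle_{\mathcal K}$ by at most $1/n$, for all $t$ and all unit vectors $B,B'\in\HH_n$. Finally, $\cos(t\mathsf A_n^{1/2})\to\cos(t\mathsf A^{1/2})$ strongly, locally uniformly in $t$.
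\end{proof}

\section{Small inclusions and the optimization problem}\label{sec:small}

The background value $\delta$ in Theorem \ref{thm:main} is small, whereas ordinary dielectrics have permittivity at least one. We now exchange the smallness of the background for smallness of the device. Fix $x_0\in\Omega$, and let $D_s$ be the open ball with center $x_0$ and radius $s$. Let $\mathbb B_r$ be the ball of radius $r$ about the origin. For a field $B$ and a scalar $\zeta$ we set
\[
U_sB(x):=s^{-3/2}B\Big(\frac{x-x_0}{s}\Big),\qquad\zeta^s(x):=s^{-2}\zeta\Big(\frac{x-x_0}{s}\Big).
\]
Then $U_s$ is unitary on $\HH^0$, and $R^0_{\zeta^s}=U_sR^0_\zeta U_s^*$.

\begin{lemma}\label{lem:split}
Let $\eps_0\in\EE$, and let $\zeta\ge0$ be a bounded scalar function supported in $\mathbb B_1$. Then
\[
\|R_{\eps_0+\zeta^s}-R_{\eps_0}-R_{\zeta^s}\|\to0\qquad\text{as }s\to0 .
\]
\end{lemma}

\begin{proof}
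By Lemma \ref{lem:basic} ii), only an upper bound is needed. Let $H\in V_{\eps_0+\zeta^s}$, $J=\curl H$ and $S=D_{2s}\setminus\overline{D_s}$. Take $\chi\in C_c^\infty(D_{2s})$ with $\chi=1$ on $D_s$, $0\le\chi\le1$ and $|\nabla\chi|\le C/s$. The function $\nabla\chi\cdot J$ has mean zero on $S$. So we can solve $\Delta u=\nabla\chi\cdot J$ in $S$ with homogeneous Neumann conditions, and $\|\nabla u\|_{L^2(S)}\le C\|J\|_{L^2(S)}$. The fields
\[
J'':=\chi J-\one_S\nabla u,\qquad J':=J-J''
\]
are divergence-free in $\Omega$. In $D_s$ we have $J'=0$, and outside $D_{2s}$ we have $J''=0$. Both have norm at most $C\|J\|_{L^2(S)}$ on $S$. Thus there is $\Lambda$, depending only on the upper bound of $\eps_0$, such that
\[
Q_{\eps_0+\Lambda\one_{D_{2s}}}(J')+Q_{\zeta^s+\Lambda\one_{D_{2s}}}(J'')\le Q_{\eps_0+\zeta^s}(J).
\]
Writing $H=(H-b[J''])+b[J'']$ in \eqref{sup}, we obtain
\[
R_{\eps_0+\zeta^s}\le R_{\eps_0+\Lambda\one_{D_{2s}}}+R_{\zeta^s+\Lambda\one_{D_{2s}}}.
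\]
By Lemma \ref{lem:basic} iii), the first term tends to $R_{\eps_0}$. By scaling and \eqref{restrict}, the second differs from $R_{\zeta^s}$ by at most $\|R^0_{\zeta+\Lambda s^2\one_{\mathbb B_2}}-R^0_\zeta\|$. This tends to zero by the same lemma.
\end{proof}

\begin{theorem}\label{thm:small}
Let $\eps_0\in\EE$, and let $0<\mu_1\le\dots\le\mu_N$ be numbers which are not eigenvalues of $\eps_0$. Let $B_1,\dots,B_N\in\HH(\mathbb B_1)$ be orthonormal, and let $\eta>0$. Then there is $\beta>0$ with the following property. For every sufficiently small $s$ there is a finite union of tubes $T\subset\mathbb B_1$ such that
\[
\eps:=\eps_0+(\beta\one_T)^s
\]
has the eigenvalues $\mu_1,\dots,\mu_N$, with orthonormal magnetic eigenvectors satisfying $\|H_k-U_sB_k\|\le\eta$. The remaining eigenvalues $\lambda_1'\le\lambda_2'\le\cdots$ of $\eps$ satisfy
\[
|1/\lambda_j'-1/\lambda_j[\eps_0]|\le\eta\qquad\text{for all }j.
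\]
Moreover $\|\eps-\eps_0\|_{L^p}\to0$ as $s\to0$ for every $p<3/2$, and $\one_T$ may be replaced by a smooth function with values in $[0,1]$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:coil} with $U=\mathbb B_1$, with the data of \eqref{decomp} and with a small $\sigma$. Put $\zeta_c=\beta\one_{T(c)}$ and $K_s(c)=U_sK(c)U_s^*$. The fields $U_sB_k$ belong to $\HH$, so $\|R_{\zeta_c^s}-K_s(c)\|\le\sigma$. Apply Lemma \ref{lem:split} at the points of the finite set $G$ from the proof of Theorem \ref{thm:main}, and use monotonicity and Lemma \ref{lem:basic} ii). For small $s$ this gives
\begin{equation}\label{incl}
\|R_{\eps_0+\zeta_c^s}-R_{\eps_0}-K_s(c)\|\le3\sigma\qquad\forall c\in I^q .
\end{equation}
Once $s$ is fixed, we may mollify $\zeta_c$ at the cost of another $\sigma$.

Let $\Pi_s$ be the projection onto the span of the $U_sB_k$. These fields tend weakly to zero, so $\|R_{\eps_0}\Pi_s\|\to0$. Hence
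\[
R_*:=(1-\Pi_s)R_{\eps_0}(1-\Pi_s)+U_sKU_s^*
\]
is within $\sigma$ of $R_{\eps_0}+U_sKU_s^*$ for small $s$. It satisfies the hypothesis of Lemma \ref{lem:degree} for the vectors $U_sB_k$, with $d$ independent of $\sigma$ and $s$ when these are small. That lemma provides $\eps$ and the $H_k$. It also gives
\[
\Big\|R_\eps-\sum_k\mu_k^{-1}H_k\otimes H_k-R_{\eps_0}\Big\|\le C\sigma ,
\]
and the assertion on the $\lambda_j'$ follows from the min-max principle. Finally, $\int(\zeta_c^s)^p\,dx\le Cs^{3-2p}$.
\end{proof}

In particular, any list with $\mu_N<\lambda_1[1]$ is the beginning of the spectrum of a small homogeneous inclusion in vacuum. By monotonicity, no permittivity $\eps\ge1$ has its first eigenvalue above $\lambda_1[1]$.

We turn to optimization. For scalar permittivities, the constraint of \cite{LLZ} fixes $\int_\Omega\eps\,dx$.

\begin{corollary}\label{cor:opt}
Let $1\le p<3/2$, $m>0$ and $0<\mu_1\le\dots\le\mu_N$. There is a positive scalar $\eps\in C^\infty(\overline\Omega)$ such that
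\[
\int_\Omega\eps^p\,dx=m,\qquad\lambda_k[\eps]=\mu_k\quad(k=1,\dots,N).
\]
In particular, under this constraint every eigenvalue, and every elementary symmetric function of finitely many eigenvalues, has infimum $0$ and supremum $+\infty$.
\end{corollary}

\begin{proof}
For small $r$, let $g$ be a sum of smooth bumps with compact supports in disjoint open balls of radius $r$ in $\Omega$. We can arrange that $0\le g\le1$ and $\int g^pdx\ge c_0$, with $c_0>0$ independent of $r$. If $H\in V_g$, the restriction of $\curl H$ to each ball is divergence-free with compact support, so it has mean zero. By \eqref{parts} and the Poincar\'e inequality on the balls, $|\langle B,H\rangle|\le Cr\|B\|\,Q_g(\curl H)^{1/2}$. Thus $\|R_g\|\le Cr^2$.

Let $t_0=(m/c_0)^{1/p}$, and let $\sigma$ be small. Choose $r$, and then $\delta>0$, so that $\|R_{\delta+t_0g}\|\le\sigma$ and $\delta^p|\Omega|<m$. Apply \eqref{incl}, with mollified $\zeta_c$, to the two backgrounds $\delta$ and $\delta+t_0g$. By monotonicity,
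\[
\|R_{\delta+tg+\zeta_c^s}-K_s(c)\|\le5\sigma\qquad\forall t\in[0,t_0],\ c\in I^q .
\]
If $s$ is small, for each $c$ there is exactly one $t=t(c)\in[0,t_0]$ with $\int_\Omega(\delta+tg+\zeta_c^s)^p\,dx=m$, and $t(c)$ is continuous. We conclude by Lemma \ref{lem:degree} with $R_*=U_sKU_s^*$, as in the proof of Theorem \ref{thm:main}.
\end{proof}

At $p=3/2$ the situation changes. This is a standard consequence of the Cwikel--Lieb--Rozenblum inequality \cite[Thm.~XIII.12]{RS}. That inequality says that if $\int|\nabla u|^2dx<\int V|u|^2dx$ for all non-zero $u$ in a $k$-dimensional subspace of $H^1(\R^3)$, where $V\ge0$, then $k\le C\int V^{3/2}dx$.

\begin{proposition}\label{prop:clr}
There is $c=c(\Omega)>0$ such that
\[
\lambda_k[\eps]\,\|\eps\|_{L^{3/2}(\Omega)}\ge c\,k^{2/3}
\]
whenever $\eps\in\EE$ or $0\le\eps\in L^{3/2}(\Omega)$, and $\eps$ has at least $k$ eigenvalues.
\end{proposition}

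\begin{proof}
By H\"older's inequality, $\curl H\in L^{6/5}$ for $H\in V_\eps$. Let $H$ lie in the span of the first $k$ eigenvectors. Then \eqref{parts} gives
\[
\|H\|^4\le Q_\eps(\curl H)\int_\Omega|\eps||\A H|^2dx\le\lambda_k[\eps]\,\|H\|^2\int_\Omega|\eps||\A H|^2dx .
\]
Thus $\|DA\|_{L^2}^2\le C\lambda_k[\eps]\int_\Omega|\eps||A|^2dx$ on a $k$-dimensional subspace of $H^1_0(\Omega)^3$. We apply the quoted inequality to the direct sum of three copies of the scalar operator.
\end{proof}

\section{Every sequence is a Maxwell spectrum}\label{sec:whole}

A tube has infinitely many eigenvalues, and so far we have only pushed the unwanted ones far away. We now remove them, by constructing compact sets which carry exactly one divergence-free field up to a factor.

A \emph{wire} is a smooth embedding $\Psi:(\R/\Z)\times[0,1]^2\to\R^3$. Its \emph{current} $J_\Psi$ is the bounded field, supported in the image of $\Psi$, defined by
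\[
\int J_\Psi\cdot A\,dx=\int A(\Psi(\theta,y))\cdot\partial_\theta\Psi(\theta,y)\,d\theta\,dy .
\]
Taking for $A$ a gradient shows that $J_\Psi$ is divergence-free. For a compact set $\Sigma$, let $\mathcal J(\Sigma)$ be the space of divergence-free fields in $L^2(\R^3)^3$ which vanish almost everywhere outside $\Sigma$.

\begin{lemma}\label{lem:refine}
Let $\Psi$ be a wire with image $T$, and let $\eta>0$. Then there are a wire $\Psi'$ with image $T'\subset T$, an integer $n\ge1$, and a linear functional $F$ on $\mathcal J(T')$ such that
\begin{itemize}
\item[i)] $\|n^{-1}J_{\Psi'}-J_\Psi\|\le\eta$;
\item[ii)] if $J\in\mathcal J(T')$ and $F(J)=0$, then $|\int J\cdot A\,dx|\le\eta\|J\|\|A\|_{C^2}$ for all $A\in C_c^\infty(\R^3)^3$.
\end{itemize}
\end{lemma}

\begin{proof}
We first fill the cross-section with a narrow closed ribbon. For every $\tau\in(0,1/2)$ there is a smooth embedding $\Gamma:[0,1]\times(\R/\Z)\to(0,1)^2$, with variables $(r,\psi)$, such that
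\begin{equation}\label{ribbon}
|\partial_r\Gamma|\le\tau,\qquad\|\varrho-1\|_{L^2((0,1)^2)}\le\tau .
\end{equation}
Here $\varrho$ is the density of the image of the measure $dr\,d\psi$ under $\Gamma$.

To construct $\Gamma$, fix a small $\kappa>0$. Take an even number of vertical segments with spacing $h$, which cover the square except for a margin of width $O(h)$. Join consecutive segments by U-turns, alternately at the top and at the bottom, and close the curve by an arc which runs below them. For the turns use copies, scaled by $h$, of fixed smoothings of circular arcs, chosen so that the normal ribbon of width $(1-\kappa)h$ is embedded. Let $\psi$ be proportional to arclength, and let $r$ be affine in the normal coordinate. The vertical parts have area $1-\kappa+O(h)$, and on them $\varrho=(1-\kappa)^{-1}+O(h)$. The other parts have area $O(h)$, and on them $\varrho\le C_\kappa$. So \eqref{ribbon} holds if first $\kappa$ and then $h$ are small.

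Now we move along the ribbon by $1/n$ of its length during each turn around $T$. For $s\in\R/\Z$ and $r,u\in[0,1]$, set
\[
\Psi'(s,r,u):=\Psi\big(\theta,\Gamma(r,\psi)\big),\qquad\theta=ns,\quad\psi=s+\frac{(1-\tau)u}{n}.
\]
The value of $\theta$ determines $s$ modulo $1/n$, and then $\psi$ determines $s$ and $u$. The Jacobian of $(s,u)\mapsto(\theta,\psi)$ is $1-\tau$. Hence $\Psi'$ is a wire.

In the coordinates $(\theta,y)$, with Lebesgue measure, $J_\Psi$ and $n^{-1}J_{\Psi'}$ are represented by
\[
\partial_\theta\qquad\text{and}\qquad\frac{\varrho\,\one_{T'}}{1-\tau}\Big(\partial_\theta+\frac1n\,\partial_\psi\Gamma\Big).
\]
For each $y$ in the ribbon, $T'$ contains a fraction $1-\tau$ of the circle through $y$. Therefore
\[
\|n^{-1}J_{\Psi'}-J_\Psi\|\le C\sqrt\tau+C_\Gamma/n .
\]
Here and below $C$ depends only on $\Psi$, while $C_\Gamma$ also depends on $\Gamma$. This proves i), if first $\tau$ is small and then $n$ is large.

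For ii), let $\|A\|_{C^2}\le1$, and let $\alpha=A\cdot dx$, written in the coordinates $(\theta,r,\psi)$. Put
\[
\varphi_1=\int_0^r\alpha(\partial_r)\,dr',\qquad\alpha-d\varphi_1=p\,d\theta+q\,d\psi .
\]
We have $\partial_rp=d\alpha(\partial_r,\partial_\theta)$. By \eqref{ribbon}, it follows that $|p(\theta,r,\psi)-p(\theta,0,\psi)|\le C\tau$. The functions $p$ and $q$ and their first derivatives are bounded by $C_\Gamma$.

On $T'$, the smooth function $v=(1-\tau)u/n$ satisfies $0\le v\le1/n$ and $dv=d\psi-d\theta/n$. Thus $d(vq)$ differs from $q\,d\psi$ by at most $C_\Gamma/n$. Likewise $p(\theta,0,\psi)$ differs from $p(ns,0,s)$ by at most $C_\Gamma/n$. Altogether,
\[
\big|\alpha-d(\varphi_1+vq)-n\,p(ns,0,s)\,ds\big|\le C\tau+C_\Gamma/n\qquad\text{on }T' .
\]
The form $n\,p(ns,0,s)\,ds$ is the sum of an exact form and a constant multiple of $ds$. So ii) holds with $F(J)=\int J\cdot\nabla s\,dx$, again for small $\tau$ and then large $n$.
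\end{proof}

\begin{proposition}\label{prop:solenoid}
Let $\Psi$ be a wire and let $\eta>0$. There is a compact subset $\Sigma$ of its image such that $\mathcal J(\Sigma)$ is one-dimensional and is spanned by a field $J$ with $\|J-J_\Psi\|\le\eta$.
\end{proposition}

\begin{proof}
We may assume that $\eta<\|J_\Psi\|$. Apply Lemma \ref{lem:refine} repeatedly, with errors $2^{-i}\eta$. We obtain wires with nested images $T_i$, functionals $F_i$, and normalized currents which converge in $L^2$. Their limit $J$ belongs to $\mathcal J(\Sigma)$, where $\Sigma=\bigcap_iT_i$. It satisfies $\|J-J_\Psi\|\le\eta$, so it is not zero.

Suppose that $\mathcal J(\Sigma)$ contains a two-dimensional subspace. For each $i$, this subspace contains a unit vector in the kernel of $F_i$. A subsequence of these vectors converges to a unit vector. By Lemma \ref{lem:refine} ii), the limit is orthogonal to all smooth fields, which is impossible.
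\end{proof}

Several such sets still interact through their magnetic fields. To cancel the interaction exactly, we start from a toroidal coil, which has no exterior field, and deform it slightly.

Let $(\rho,\phi,z)$ be cylindrical coordinates, and let $r$ be the distance from the circle $\rho=1/4$, $z=0$. Let $\chi(r)$ equal $1$ for $r\le1/16$ and $0$ for $r\ge1/8$, and be affine in between. We set
\[
M_0:=\frac{\chi(r)}{2\pi}\nabla\phi,\qquad J_0:=\curl M_0=\frac{1}{2\pi}\nabla\chi\times\nabla\phi,\qquad\kappa_0:=\frac{\|M_0\|^2}{\|J_0\|^2}.
\]
The field $M_0$ is divergence-free and supported in $\mathbb B_{1/2}$, so it belongs to $\HH(\mathbb B_{1/2})$. The field $J_0$ is supported in the shell $1/16\le r\le1/8$. There it does not vanish, and it is tangent to the circles on which $r$ and $\phi$ are constant.

Remove from the shell a thin sector in $\phi$. What remains is parametrized as a wire by the angle along these circles, by $\chi$ and by a multiple of $\phi$. The current of this wire is a multiple of the restriction of $J_0$. Hence, by Proposition \ref{prop:solenoid},
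\begin{equation}\label{approx}
\text{$J_0$ is an $L^2$-limit of fields $J$ which span spaces $\mathcal J(\Sigma)$, with $\Sigma\subset\mathbb B_{1/2}$ compact.}
\end{equation}

\begin{lemma}\label{lem:orth}
Let $D\subset\Omega$ be an open ball of radius $\ell$, and let $b_1,\dots,b_m\in\HH$ be curl-free in $D$. Then there is a compact set $\Sigma\subset D$ such that $\mathcal J(\Sigma)$ is spanned by a single field $J\ne0$, and
\[
\langle b[J],b_j\rangle=0\quad(j=1,\dots,m),\qquad\|b[J]\|^2=\kappa_0\ell^2\|J\|^2 .
\]
\end{lemma}

\begin{proof}
After translating and dilating $\Omega$, we may assume that $D=\mathbb B_1$. In $D$ the fields $b_j$ are gradients of harmonic functions. Choose smooth fields $A_1,\dots,A_d$ in $D$ whose curls form a basis of the span of the restrictions $b_j|_D$. By \eqref{parts}, for a divergence-free $J$ with compact support in $D$, the orthogonality conditions amount to $\int J\cdot A_i\,dx=0$ for all $i$.

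The fields $J_0\times\curl A_i$ are linearly independent. Indeed, suppose that a linear combination $B$ of the $\curl A_i$ has the form $B=fJ_0$ in the open shell. Both fields are divergence-free, so $f$ is constant on each circle. Since $B$ is a gradient, its circulation vanishes, and therefore $f=0$. By analyticity, $B=0$ in $D$. We can thus choose $X_1,\dots,X_d\in C_c^\infty(D)^3$ with
\[
\int X_j\cdot(J_0\times\curl A_i)\,dx=\delta_{ij}.
\]

For small $a\in\R^d$ and $\vartheta$ near $1$, consider the diffeomorphism
\[
\Phi(x)=\vartheta\Big(x+\sum_ja_jX_j(x)\Big)
\]
of $\R^3$. Define $\Phi_*J$ by $\int\Phi_*J\cdot A\,dx=\int J\cdot D\Phi^{T}(A\circ\Phi)\,dx$. Then $\Phi_*$ maps $\mathcal J(\Sigma)$ bijectively onto $\mathcal J(\Phi(\Sigma))$, and $\Phi_*J$ is continuous in $L^2$ as a function of $(a,\vartheta,J)$. For $J\in\mathcal J(\overline{\mathbb B_{1/2}})$, the functions
\[
G_i(a,\vartheta,J):=\int\Phi_*J\cdot A_i\,dx
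\]
are smooth in $(a,\vartheta)$ and are bounded linear functionals of $J$.

For $a=0$, the field $\Phi_*J_0$ is the curl of a dilate of $M_0$. This dilate lies in $\HH$ and is orthogonal to gradients in $D$. Hence, at $a=0$,
\[
G_i(0,\vartheta,J_0)=0,\qquad\|b[\Phi_*J_0]\|^2=\kappa_0\vartheta^2\|\Phi_*J_0\|^2 .
\]
At $(a,\vartheta)=(0,1)$, the derivative of $D\Phi^T(A_i\circ\Phi)$ with respect to $a_j$ is $\nabla(A_i\cdot X_j)+\curl A_i\times X_j$. So $\partial_{a_j}G_i(0,1,J_0)=\delta_{ij}$.

By the implicit function theorem, there is a continuous solution $a=a(\vartheta,J)$ of $G=0$, defined for $|\vartheta-1|\le\vartheta_0$ and $J$ near $J_0$, with $a(\vartheta,J_0)=0$. Take $J$ and $\Sigma$ as in \eqref{approx}, with $J$ close to $J_0$. Along this solution, the continuous ratio $\|b[\Phi_*J]\|^2/\|\Phi_*J\|^2$ is smaller than $\kappa_0$ at $\vartheta=1-\vartheta_0$ and larger than $\kappa_0$ at $\vartheta=1+\vartheta_0$. At some intermediate value it equals $\kappa_0$. The corresponding set $\Phi(\Sigma)$ has the required properties.
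\end{proof}

\begin{theorem}\label{thm:whole}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. Let $0<\mu_1\le\mu_2\le\cdots$ be a finite sequence, or an infinite sequence which tends to $+\infty$.
\begin{itemize}
\item[i)] There is a scalar permittivity $\eps\ge0$, which belongs to $L^p(\Omega)$ for all $p<3/2$, whose Maxwell eigenvalues are exactly the $\mu_k$, with multiplicity. Its magnetic eigenvectors are complete in $V_\eps$.
\item[ii)] If $\sum_k\mu_k^{-3/2}<\infty$, then for every sufficiently large $\beta$ one can take $\eps=\beta\one_\Sigma$, where
\[
|\Sigma|\le C\beta^{-3/2}\sum_k\mu_k^{-3/2}
\]
and $C$ is an absolute constant. In this case $\lambda_k[\eps+\delta]\to\mu_k$ as $\delta\downarrow0$ for every $k$, where $\mu_k:=+\infty$ beyond the end of a finite sequence.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D^1,D^2,\dots$ be disjoint open balls in $\Omega$, with radii $\ell_k$ to be specified. We apply Lemma \ref{lem:orth} in these balls one after the other. At step $k$ we use the fields $b_1,\dots,b_{k-1}$ already constructed, which are curl-free in $D^k$. We obtain compact sets $\Sigma_k\subset D^k$ and generators $J_k$ of $\mathcal J(\Sigma_k)$ such that the fields $b_k=b[J_k]$ are orthonormal and $\|J_k\|^2=1/(\kappa_0\ell_k^2)$. Set
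\[
\eps:=\sum_k\beta_k\one_{\Sigma_k},\qquad\beta_k:=\frac{1}{\kappa_0\ell_k^2\mu_k},
\]
so that $Q_\eps(J_k)=\mu_k$.

For i), take $\ell_k=c\,2^{-k}$ with $c$ small. Then $\int_\Omega\eps^p\,dx\le C\sum_k\ell_k^{3-2p}<\infty$ for $p<3/2$.

For ii), take $\ell_k=(\kappa_0\beta\mu_k)^{-1/2}$, so that $\beta_k=\beta$ for all $k$. If $\beta$ is large, $\sum_k\ell_k^3$ is as small as we wish, and the balls fit disjointly in a fixed cube in $\Omega$. Indeed, round their diameters up to dyadic fractions of the side of the cube, and choose disjoint dyadic subcubes in order of decreasing size. The bound on $|\Sigma|$ follows from $\Sigma_k\subset D^k$.

In both cases $\eps\in L^1(\Omega)$, and we claim that
\begin{equation}\label{Veps}
V_\eps=\Big\{\sum_ka_kb_k:\ \sum_k\mu_ka_k^2<\infty\Big\},\qquad Q_\eps\Big(\curl\sum_ka_kb_k\Big)=\sum_k\mu_ka_k^2 .
\end{equation}
Suppose that $\sum\mu_ka_k^2<\infty$. Then $\sum a_kb_k$ converges in $\HH$. Its curl is $\sum a_kJ_k$, a series which converges in $L^1$ because $\|J\|_{L^1}^2\le\|\eps\|_{L^1}Q_\eps(J)$. This gives one inclusion and the formula for $Q_\eps$.

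Conversely, let $H\in V_\eps$. Then $\curl H$ is divergence-free and vanishes almost everywhere outside $\bigcup_k\Sigma_k$. Its restriction to $D^k$ is in $L^2$ and is supported in the compact set $\Sigma_k$. This restriction therefore belongs to $\mathcal J(\Sigma_k)$ and equals $a_kJ_k$ for some $a_k$. We have $\sum\mu_ka_k^2=Q_\eps(\curl H)<\infty$. The field $H-\sum a_kb_k$ is a curl-free element of $\HH$, so it is zero. This proves \eqref{Veps}.

By \eqref{Veps}, the problem of Definition \ref{def:eig} is diagonal in the orthonormal system $(b_k)$, with eigenvalues $\mu_k$. The last assertion of ii) follows from Lemma \ref{lem:basic} iii).
\end{proof}

\begin{remark}
By Proposition \ref{prop:clr}, statement i) fails for $p=3/2$. Statement ii) is close to optimal, since every bounded $\eps\ge0$ satisfies $\sup_kk\,\lambda_k[\eps]^{-3/2}<\infty$. We do not know which sequences satisfying this bound, but with $\sum_k\mu_k^{-3/2}=\infty$, are spectra of bounded permittivities. By \eqref{contrast} and Weyl's law for the empty cavity, all the spectra of permittivities in $\EE$ lie in this borderline class.
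\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} D.V. Anosov, A.B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms. Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{BBF} G. Bouchitt\'e, C. Bourel, D. Felbacq, Homogenization of the 3D Maxwell system near resonances and artificial magnetism. C. R. Math. Acad. Sci. Paris 347 (2009), 571--576.

\bibitem{CS1} M. Camar-Eddine, P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence. Math. Models Methods Appl. Sci. 12 (2002), 1153--1176.

\bibitem{CS2} M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity functionals. Arch. Ration. Mech. Anal. 170 (2003), 211--245.

\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee. Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.

\bibitem{CM} M. Costabel, A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. Math. Z. 265 (2010), 297--320.

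\bibitem{DM} H. Dym, H.P. McKean, Gaussian Processes, Function Theory, and the Inverse Spectral Problem. Academic Press, 1976.

\bibitem{EK} M. Eller, I.M. Karabash, Homogenization and nonselfadjoint spectral optimization for dissipative Maxwell eigenproblems. arXiv:2401.01049.

\bibitem{EP} A. Enciso, D. Peralta-Salas, A problem of Ulam about magnetic fields generated by knotted wires. Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{FS} A. Figotin, J.H. Schenker, Spectral theory of time dispersive and dissipative systems. J. Stat. Phys. 118 (2005), 199--263.

\bibitem{Gu} P. Guerini, Prescription du spectre du laplacien de Hodge--de Rham. Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 270--303.

\bibitem{Ja} P. Jammes, Prescription de la multiplicit\'e des valeurs propres du laplacien de Hodge--de Rham. Comment. Math. Helv. 86 (2011), 967--984.

\bibitem{KS} R.V. Kohn, S.P. Shipman, Magnetism and homogenization of microresonators. Multiscale Model. Simul. 7 (2008), 62--92.

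\bibitem{LLZ} P.D. Lamberti, P. Luzzini, M. Zaccaron, Permittivity optimization for Maxwell's eigenvalues. arXiv:2311.16271.

\bibitem{LZ} P. Luzzini, M. Zaccaron, A few results on permittivity variations in electromagnetic cavities. arXiv:2202.00511.

\bibitem{MS} G.W. Milton, P. Seppecher, Electromagnetic circuits. Netw. Heterog. Media 5 (2010), 335--360.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV. Academic Press, 1978.

\end{thebibliography}

\end{document}
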